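\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{fullpage}
\usepackage{tikz-cd}

\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cB}{\mathrm{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bExt}{\mathbf{Ext}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\BTor}{\mathrm{BT}^{\mathrm{or}}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\powser}[1]{\llbracket {#1} \rrbracket}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
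\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{An unstaged Lubin--Tate theorem via oriented $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lubin--Tate theorem for the iterated Morava $K$-theoretic localizations of Morava $E$-theory in which maps are not assumed to be continuous or to respect the intermediate localizations. We then compute the spaces of all $E_\infty$ maps between such localizations, at every prime and all positive heights. In particular, their $E_\infty$ automorphisms are, up to homotopy, exactly the elements of the original Morava stabilizer group.
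\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a formal group of finite height $h$ over a perfect field $k$ of characteristic $p$. Let $E$ be its Morava $E$-theory, and let $G$ be the $p$-divisible group of its universal deformation over
\[E^0 \cong \W_k\powser{u_1, \ldots, u_{h-1}}.\]
For heights $h = h_0 > h_1 > \cdots > h_n = t \ge 1$ with $n \ge 1$, set $L = L_{K(h_n)} \cdots L_{K(h_1)}$. Aaron Mazel-Gee, Eric Peterson, and Nathaniel Stapleton~\cite{MGPS} proved for finite $k$ that the tower
\[E^0 \to (L_{K(h_1)}E)^0 \to \cdots \to (LE)^0\]
corepresents the deformations of $\Gamma$ whose height drops in the prescribed way. Three features limit what their theorem says about $LE$ itself:
\begin{itemize}
\item It classifies \emph{staged} maps. A map out of $(LE)^0$ is considered only if it arrives with a model at every earlier stage of the tower.
\item Its maps are continuous for a pro-ind-pro structure, called a pipe structure, which the ring spectrum $LE$ does not visibly remember.
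\item It concerns coefficient rings. Landweber exactness converts its maps into maps of homotopy ring spectra, but gives no control over the $E_\infty$ maps out of $LE$.
\end{itemize}

More has been learned about these rings since then:
\begin{itemize}
\item Paul VanKoughnett~\cite{VanKoughnett} described the maps out of $(L_{K(h-1)}E)^0$ without pipes, as deformations of a height $h-1$ formal group together with a map out of a Cohen ring. He also showed that $L_{K(1)}E_2$ has exotic $E_\infty$ structures, so the rigidity of $E$ found by Paul Goerss, Mike Hopkins, and Haynes Miller~\cite{GH} does not simply pass to its localizations.
\item Jacob Lurie~\cite{EllII} attached $E_\infty$-rings to $p$-divisible groups over imperfect bases; see also the account of Jack Davies~\cite{Davies}. Tobias Barthel, Lucas Mann, Rin Ray, Tomer Schlank, Andrew Senger, Jared Weinstein, and Xinyu Zhou~\cite[Section 4]{BMRSSWZ} extended this construction to solid rings and showed that it is compatible with chromatic localization. This is the closest earlier work. It describes maps out of $LE$ in terms of oriented spectral $p$-divisible groups over the target, so that computing them requires a classification of those groups.
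\item At height one, spaces of $E_\infty$ maps can be approached through $\theta$-algebras, as in work of Mark Behrens~\cite{Behrens}, of Tyler Lawson and Niko Naumann~\cite{LN}, and of Markus Szymik~\cite{Szymik}.
\end{itemize}

We carry out the required classification over $LE$, and we remove all three limitations for targets satisfying a normality hypothesis. Put $d = h - t$, and let $T$ be the Tate module of the \'etale quotient of $G$ over $(LE)^0$, a local system of rank $d$. Let $P \subset \mathrm{GL}_d(\Z_p)$ be the stabilizer of the standard chain of summands $\Z_p^{h_j - t}$, and let $\Lat$ be the set of $P$-stable subgroups of finite index in $\Z_p^d$. If $p$ is odd or $n = 1$, then $\Lat \cong \N^n$.

\begin{maintheorem}[{Proven below as Theorems~\ref{thm:Unstaged} and~\ref{thm:Main} and Corollary~\ref{cor:Aut}}]
\leavevmode
\begin{enumerate}
\item Let $R_0 \to \cdots \to R_n$ be a normal staging (Definition~\ref{def:Staging}), and let $\Phi$ be a formal group over $R_0$ of height $h_j$ at stage $j$. Every pair consisting of an abstract ring homomorphism $f \colon (LE)^0 \to R_n$ and an isomorphism $f^*G \cong \Phi[p^\infty]_{R_n}$ is staged in a unique way. Such pairs correspond bijectively to the ways of exhibiting $\Phi$ as a deformation of $\Gamma$.
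\item Suppose that $k$ is algebraic over $\F_p$. Let $R$ be a $K(h)$-local, even periodic, Landweber exact $E_\infty$-ring for which $R^0/(p, u_1, \ldots, u_{h-1})$ is a normal domain. Let $\D(R)$ be the set of ways of exhibiting its formal group as a deformation of $\Gamma$. Then
\[\pi_0 \Map_{E_\infty}(LE, LR) \cong \D(R) \times \Lat.\]
The component of a map $f$ is aspherical, with nontrivial fundamental group $H^1_{\text{\'et}}((LR)^0/I_t, f^*T^\vee)$, where $I_t = (p, u_1, \ldots, u_{t-1})$.
\item The natural map $\Aut(k, \Gamma) \to \pi_0 \Aut_{E_\infty}(LE)$ is an isomorphism.
\end{enumerate}
\end{maintheorem}

In (2), the staged maps are those labeled by the full lattice $\Z_p^d$. The others are obtained from them by Frobenius-like endomorphisms of $LE$. Two results behind (2) may be of separate interest. An $E_\infty$ map from $LE$ to \emph{any} $K(t)$-local, even periodic, Landweber exact ring is determined up to homotopy by its effect on coefficients and formal groups (Theorem~\ref{thm:Shadow}). Also, every oriented $p$-divisible group over $LE$ is obtained from the universal one by a unique map of Tate modules (Theorem~\ref{thm:Terminal}). Thus the $E_\infty$ structure of $LE$ remembers the \'etale part of $G$.

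\subsection{Acknowledgements}

Several ideas used below are borrowed. Proposition~\ref{prop:Universal} is a form of the results of \cite{EllII, Davies, BMRSSWZ} and is not claimed as new. Deducing continuity from the divisibility of principal units is a classical device in valuation theory. Killing odd classes with $E_\infty$ cells follows Robert Burklund, Tomer Schlank, and Allen Yuan~\cite{BSY}. The link between tori and extensions of $p$-divisible groups appears in Stapleton's twisted character theory~\cite{StapletonTwist}. Theorem~\ref{thm:Terminal} was suggested by the recovery of Serre--Tate coordinates from a Frobenius lift, as in work of Nicholas Katz~\cite{Katz} and Shinichi Mochizuki~\cite{Mochizuki}. Lemma~\ref{lem:Monodromy} iterates an argument of Matthias Strauch~\cite{Strauch}.

\section{Deformation theory after Lurie}

This section has two aims:
\begin{enumerate}
\item to translate $E_\infty$ maps out of $LE$ into extensions of spectral $p$-divisible groups, and
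\item to measure the difference between such an extension and the classical extension underlying it.
\end{enumerate}
Maps of ring spectra are $E_\infty$ maps, and $B^0$ denotes $\pi_0 B$. Formal groups are commutative of dimension one. A \emph{local system} is a lisse sheaf of finite free $\Z_p$-modules, and $T/p^\infty$ denotes the \'etale $p$-divisible group with Tate module $T$.

\subsection{Flat rings and their covers}

For an even periodic ring, choose a coordinate, let $u_i$ be the coefficient of $x^{p^i}$ in the $p$-series, and put $I_s = (p, u_1, \ldots, u_{s-1})$. The $K(s)$-localization of a module $M$ is $M[u_s^{-1}]^\wedge_{I_s}$. If $M$ is $K(s)$-local and its Koszul quotient by $p, \ldots, u_{s-1}$ is even, then $M$ is even and this sequence is regular on $\pi_* M$~\cite{Hovey, HS}.

\begin{definition}
Let $s \ge 1$. An $E_\infty$-ring $B$ is \emph{$s$-flat} if it is $K(s)$-local and even, has a unit in $\pi_2$, and $p, u_1, \ldots, u_{s-1}$ is regular on $B^0$. Then $B^0$ is $I_s$-adically complete, and we write $\ol B = B^0/I_s$. A map $B \to C$ of $s$-flat rings is a \emph{cover} if $\ol B \to \ol C$ is faithfully flat.
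\end{definition}

The $K(s)$-localization of a faithfully flat $B$-algebra is a cover. Finite \'etale algebras over $\ol B$ lift uniquely to $B$, so ind-finite-\'etale covers of $\ol B$ lift functorially to covers of $B$. Passing to Koszul quotients shows that covers are stable under $K(s)$-local base change and sequential colimits. It also shows that $B$ is the totalization of the $K(s)$-local \v{C}ech nerve of any cover.

The \emph{flat site} of $B$ consists of the $s$-flat $B$-algebras $C$ of suitably bounded cardinality with $\ol C$ flat over $\ol B$. Its coverings are the finite families whose product is a cover. Corepresentable functors are sheaves on this site.

\begin{lemma}\label{lem:Flat}
Let $B$ be $s$-flat.
\begin{enumerate}[label=(\alph*)]
\item For $1 \le r < s$, the ring $L_{K(r)}B$ is $r$-flat, and $\ol{L_{K(r)}B} = (B^0/I_r)[u_r^{-1}]$.
\item Let $B \to C$ be a map of $s$-flat rings with $\ol B \to \ol C$ injective. Then the maps $B^0/I_s^m \to C^0/I_s^m$, $B^0 \to C^0$, and $\ol{L_{K(r)}B} \to \ol{L_{K(r)}C}$ are injective.
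\item If $\ol B$ is a domain, there is a map from $B$ to a height $s$ Morava $E$-theory with algebraically closed residue field $\kappa$, such that $\ol B \to \kappa$ is injective. It can be chosen to factor through any given cover.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the facts just recalled. For (b), the rings $B^0$ and $B^0/I_r$ are $I_s$-adically complete, and their associated graded rings are polynomial over $\ol B$ on generators that also serve for $C$. For (c), invert the elements of $B^0 \setminus I_s$ in the cover and localize. The result is nonzero, and every nonzero $K(s)$-local $E_\infty$-ring maps to a Morava $E$-theory with algebraically closed residue field~\cite{BSY}.
\end{proof}

\begin{lemma}\label{lem:Cohomology}
Let $N$ be a local system on $\ol B$. Its cohomology on the flat site of $B$ is the continuous \'etale cohomology $H^i(\ol B, N)$, and this vanishes for $i \ge 2$.
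\end{lemma}
\begin{proof}
Let $\mathcal O$ be the sheaf $C \mapsto \ol C$. The Artin--Schreier sequence resolves $N/p$ by two copies of $N/p \otimes \mathcal O$, which is acyclic on both sites by faithfully flat descent. This proves both claims for $N/p$, and so for each $N/p^r$. Since sequential colimits of covers are covers, $N$ is the derived limit of the sheaves $N/p^r$. Finally, the vanishing of $H^2(\ol B, N/p)$ makes the tower $H^1(\ol B, N/p^r)$ surjective, so it has no $\lim^1$.
\end{proof}

\subsection{Oriented $p$-divisible groups}

We write spectral $p$-divisible groups in boldface and their underlying classical groups in italics. Let $\BT(B)$ and $\BTor(B)$ be the spaces of $p$-divisible groups and of oriented $p$-divisible groups over $B$. A $t$-flat ring $B$ carries the Quillen $p$-divisible group $\bQ$, with $\bQ[p^r] = \Spec B^{\cB\Z/p^r}$. We use the following results.

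\begin{enumerate}[label=(F\arabic*)]
\item \label{F:Ext} An oriented $p$-divisible group over a $t$-flat ring $B$ is the same as a local system $N$ on $\ol B$ together with an extension $0 \to \bQ \to \bH \to N/p^\infty \to 0$ \cite[Sections 2.4--2.5]{EllIII}.
\item \label{F:Split} The splittings of such an extension are corepresented by a faithfully flat $B$-algebra, whose $\pi_0$ corepresents the splittings of the classical extension \cite[Section 2.7]{EllIII}.
\item \label{F:EM} For a finite abelian $p$-group $M$, the Eilenberg--Moore map $B \otimes_{B^{\cB M}} B \to B^M$ is a $K(t)$-equivalence \cite[Section 5.4]{HL}, \cite{BCSY}. Passing to the limit over $r$ gives a natural equivalence $\Omega \Map(N/p^\infty, \bQ) \simeq H^0(\ol B, N^\vee)$.
\item \label{F:GHM} A formal group law of exact height $s$ over a perfect $\F_p$-algebra $S$ has an $s$-flat Lubin--Tate spectrum with reduction $S$. Its space of maps to an $s$-flat ring $R$ is the discrete set of homomorphisms $S \to \ol R$ equipped with an isomorphism of the two formal groups over $\ol R$ \cite[Theorem 5.0.2 and Section 5.4]{EllII}.
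\item \label{F:Rigid} Let $J$ be a nilpotent ideal containing $p$ in an ordinary ring. Reduction modulo $J$ is injective on homomorphisms of $p$-divisible groups. For a homomorphism $\phi$ modulo $J$ and large $a$, the multiple $p^a\phi$ lifts, and $\phi$ lifts if and only if this lift kills the $p^a$-torsion \cite[Lemma 1.1.3]{Katz}.
\end{enumerate}

We write $\bExt_B(N)$ for the space of extensions in \ref{F:Ext}. It is the space of maps $N/p^\infty \to \Sigma\bQ$ of flat sheaves of connective $\Z$-modules, because an extension of $p$-divisible groups is $p$-divisible by descent. So extensions can be subtracted, and pulled back along maps of local systems. By \ref{F:Rigid}, there is no nonzero classical homomorphism $N/p^\infty \to Q$ over $B^0$ when $\ol B$ is reduced.

\subsection{The localized Lubin--Tate rings}

Put $A_j = (L_{K(h_j)} \cdots L_{K(h_1)} E)^0$, so that $A_0 = E^0$ and $A_j = A_{j-1}[u_{h_j}^{-1}]^\wedge_{I_{h_j}}$. These rings are Noetherian and flat over $A_0$. The elements $u_1, \ldots, u_{h-1}$ form a $p$-basis of every $A_j/p$, since a finite $p$-basis of a Noetherian ring survives localization and completion. Let $\bG$ be the oriented $p$-divisible group over $E$ lifting $G$.

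\begin{definition}
For a $p$-divisible group $H$ over an ordinary ring $S$, let $X_j(S, H)$ be the set of pairs $(f, \phi)$, where $f \colon A_j \to S$ is any ring homomorphism and $\phi \colon f^*G \to H$ is an isomorphism. We omit $H$ when it is understood.

For a formal group $\Phi$ over an $\F_p$-algebra $S$, let $\D(S, \Phi)$ be the set of homomorphisms $i \colon k \to S$ equipped with an isomorphism $i^*\Gamma \cong \Phi$. For an $h$-flat ring $R$, let $\D(R)$ be this set for the formal group of $R$ over $\ol R$. By \ref{F:GHM}, $\D(R) \simeq \Map(E, R)$.
\end{definition}

\begin{proposition}\label{prop:Universal}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $S$ is complete with respect to an ideal $J$ containing $p$, then $X_j(S, H) \to X_j(S/J, H)$ is bijective.
\item For every $t$-flat ring $B$, the following square is a pullback:
\begin{center}
\begin{tikzcd}
\Map(LE, B) \arrow{r}{f \mapsto f^*\bG} \arrow{d} & \BTor(B) \arrow{d} \\
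\Hom(A_n, B^0) \arrow{r}{f \mapsto f^*G} & \BT(B^0).
\end{tikzcd}
\end{center}
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ be the spectral deformation ring of $\Gamma[p^\infty]$. It is connective and Noetherian with $\pi_0 U = A_0$, and $E$ is its orientation classifier \cite[Sections 3, 5, and 6]{EllII}. The functor $\BT$ is cohesive and nilcomplete, and it has a bounded below cotangent complex, which is almost perfect wherever $p$ is nilpotent. The cotangent complex of the $F$-finite Noetherian ring $A_0/p$ is also almost perfect \cite[Sections 3.2--3.3]{EllII}.

Let $\mathbb L$ be the relative cotangent complex of $\Spec U \to \BT$. By the above, $\mathbb L \otimes_U A_0/p$ is almost perfect. Its fiber at the closed point vanishes by the universal property of $U$, so it vanishes by Nakayama's lemma. As $\mathbb L$ is bounded below, it follows that $\mathbb L/p = 0$. Hence $\Spec U \to \BT$ has unique lifts along square-zero extensions by $p$-complete modules.

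Next, $A_0/p \to A_j/p$ is flat and preserves a $p$-basis, so its relative Frobenius is invertible and its algebraic cotangent complex vanishes. Its topological cotangent complex then vanishes too \cite[Section 25.3]{SAG}. So the flat maps $A_0 \to A_j$ and $\tau_{\ge 0}E \to \tau_{\ge 0}LE$ have the same lifting property.

Apply these properties to the tower $S/J^m$ to get (a). Apply them to the Postnikov tower of $\tau_{\ge 0}B$, and then impose an orientation, to get (b).
\end{proof}

\subsection{Lifting splittings}

\begin{proposition}\label{prop:Gerbe}
Let $B$ be $t$-flat, let $\xi \in \bExt_B(N)$, and let $\sigma$ be a splitting of the underlying classical extension. The space of splittings of $\xi$ inducing $\sigma$ is nonempty. It is equivalent to the groupoid of $N^\vee$-torsors, and so it is $1$-truncated with $\pi_i \cong H^{1-i}(\ol B, N^\vee)$ for $i = 0, 1$.
\end{proposition}
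\begin{proof}
For $C$ in the flat site of $B$, let $\cP(C)$ be the space of splittings of $\xi_C$ inducing $\sigma$. This is a sheaf by \ref{F:Split} and Lemma~\ref{lem:Flat}(b). By \ref{F:EM}, its sheaf of loops at any point is canonically $N^\vee$. We show that $\cP$ is locally nonempty and locally connected. It is then a gerbe banded by $N^\vee$, and Lemma~\ref{lem:Cohomology} finishes the proof.

Let $E_t$ be the Morava $E$-theory of the height $t$ Honda formal group over $\F_p$. The map $B \to L_{K(t)}(B \otimes E_t)$ is a cover. After passing to a further cover, we may therefore assume that $B$ is an $E_t$-algebra, that $N$ is constant, and that $\xi$ has some splitting, possibly unrelated to $\sigma$. Then $\cP$ is a product indexed by a basis of $N$, so we may take $N = \Z_p$. Now $\sigma$ is a classical homomorphism $\Q_p/\Z_p \to Q$ over $B^0$.

Let $V = E_t^{\CP^\infty}$, with coordinate $x$, and let $W$ be the $K(t)$-local colimit of $V \to V \to \cdots$ along the degree $p$ map of $\CP^\infty$. By the Gysin sequence, $\Map(\Q_p/\Z_p, \bQ)$ is corepresented on $K(t)$-local $E_t$-algebras by
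\[L_{K(t)} \colim_r E_t^{\cB\Z/p^r} \simeq W \otimes_V E_t,\]
whose $\pi_0$ is $W^0/x$. The ring $W$ is $t$-flat, and $\ol W$ is the perfection of $\F_p\powser{x}$. So the map to $W$ from the Lubin--Tate spectrum of $\ol W$ supplied by \ref{F:GHM} is an equivalence. Thus $E_t$-algebra maps $W \to C$ form the discrete set $\Hom(\ol W, \ol C)$. By the universal property of Witt vectors, this is also the set of $E_t^0$-algebra maps $W^0 \to C^0$. Therefore $\sigma$ determines a map $W \to B$ sending $x$ to zero, and
\[\cP(C) = \Map_B(D, C), \qquad D = B \otimes_V E_t.\]

As a module, $D$ is the cofiber of $x = 0$ on $B$. So $\pi_* D = \pi_*B \oplus \pi_*B \cdot \epsilon$, where by periodicity we may take $|\epsilon| = -1$. Since $\pi_* B$ is torsion-free, $\epsilon^2 = 0$. Lemma~\ref{lem:Kill} below shows that $D$ maps to a cover of $B$, so $\cP$ is locally nonempty.

The paths between two points of $\cP(C)$ are corepresented by $C \otimes_{C \otimes_B D} C$. Its K\"unneth spectral sequence starts from $\operatorname{Tor}$ over an exterior algebra on one odd class. This is free over $\pi_* C$ on classes of even total degree. So the tensor product is free over $C$ on even classes, one of which is the unit, and its localization is a cover of $C$. Hence $\cP$ is locally connected.
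\end{proof}

\begin{lemma}\label{lem:Kill}
Let $B$ be a $t$-flat $E_t$-algebra, and let $D$ be a $B$-algebra whose homotopy is exterior over $\pi_* B$ on a class $\epsilon$ of degree $-1$. Then there is a $B$-algebra map from $D$ to a cover of $B$.
\end{lemma}
\begin{proof}
Attach an $E_\infty$ cell to $D$ along $\epsilon$. Giving the cell weight one produces a multiplicative increasing filtration with $m$th quotient $D \otimes \Sigma^\infty_+ \cB\Sigma_m$. The quotients of weights $m$ and $m-1$, and the boundary map between them, agree with those of $((D/\epsilon)^{\otimes_D m})_{h\Sigma_m}$. In $(D/\epsilon)^{\otimes_D m}$, the top cell is attached to the $m$ cells beneath it by the $\Sigma_m$-equivariant map adjoint to the $\Sigma_{m-1}$-invariant map $\epsilon$. So the boundary map is $\epsilon \otimes \tr$, where $\tr \colon \Sigma^\infty_+ \cB\Sigma_m \to \Sigma^\infty_+ \cB\Sigma_{m-1}$ is the transfer.

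Localize each filtration stage at $K(t)$, and let $C$ be the colimit. The module
\[N_m = \pi_* L_{K(t)}(B \otimes \Sigma^\infty_+ \cB\Sigma_m)\]
is even and finite free over $\pi_* B$~\cite{StricklandSym}. The $K(t)$-local norm equivalences identify $\tr \colon N_m \to N_{m-1}$ with the restriction $B^{-*}(\cB\Sigma_m) \to B^{-*}(\cB\Sigma_{m-1})$. This restriction is surjective, because $\cB\Sigma_{m-1} \to \cB\Sigma_m$ has a stable retraction by Dold's transfer argument~\cite{Dold}.

The spectral sequence of the filtration has $E^1 = \bigoplus_m (N_m \oplus \epsilon N_m)$, with $d^1 z = \pm\epsilon \tr(z)$. Hence
\[E^2 = \pi_* B \oplus \bigoplus_{m \ge 1} \ker(N_m \to N_{m-1}).\]
This is even and projective, so the spectral sequence collapses and $C$ is faithfully flat over $B$. Take the cover $L_{K(t)}C$.
\end{proof}

\begin{definition}
The \emph{shadow} of a map of $t$-flat rings is the induced homomorphism on $\pi_0$ together with the induced isomorphism of formal groups.
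\end{definition}

\begin{theorem}\label{thm:Shadow}
Let $B$ be any $t$-flat ring. Two maps $LE \to B$ with the same shadow are homotopic. For every such map $f$ and every $i \ge 1$,
\[\pi_i(\Map(LE, B), f) \cong H^{2-i}(\ol B, f^*T^\vee).\]
\end{theorem}
\begin{proof}
Suppose that $f$ and $g$ have the same shadow. By Proposition~\ref{prop:Universal}(b), a path from $f$ to $g$ is an equivalence $f^*\bG \to g^*\bG$ of oriented groups inducing the identity of $f^*G = g^*G$. Because the shadows agree, this identity is an isomorphism of classical extensions of $f^*T/p^\infty$ by $Q$. That is, it is a classical splitting $\sigma$ of the difference $f^*\bG - g^*\bG$. The space of paths is the space of splittings inducing $\sigma$, so Proposition~\ref{prop:Gerbe} applies.
\end{proof}

\section{An unstaged Lubin--Tate theorem}

We now prove the algebraic part of the Main Theorem. Its test objects are towers of ordinary rings.

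\begin{definition}\label{def:Staging}
A \emph{normal staging} is a sequence $R_0 \to \cdots \to R_n$ of Noetherian rings with prime ideals $\p_j \subset R_j$ containing $p$, subject to the following conditions:
\begin{itemize}
\item Each $R_j$ is $\p_j$-adically complete.
\item For $j \ge 1$, the preimage $\q_j \subset R_{j-1}$ of $\p_j$ lies in $\p_{j-1}$.
\item The domain $S_j = R_{j-1}/\q_j$ is normal, and $K_j = R_j/\p_j$ is a localization of it.
\end{itemize}
With $K_0 = R_0/\p_0$, its \emph{flag} is the diagram
\[K_0 \twoheadleftarrow S_1 \hookrightarrow K_1 \twoheadleftarrow S_2 \hookrightarrow \cdots \twoheadleftarrow S_n \hookrightarrow K_n.\]
A $p$-divisible group on the flag consists of one over each term, compatibly with base change. It is \emph{of type $h_*$} if it has dimension one and height $h$, and its connected part has height $h_j$ at every point of $\Spec K_j$.
\end{definition}

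\begin{example}
The rings $A_j$ with $\p_j = I_{h_j}$ form a normal staging, and $G$ is of type $h_*$ on its flag. Indeed, $S_j$ is complete along a regular sequence with quotient $K_{j-1}$, so inductively every term is a regular domain.
\end{example}

\begin{lemma}\label{lem:Extend}
Let $S$ be a normal Noetherian domain of characteristic $p$ with fraction field $K$.
\begin{enumerate}[label=(\alph*)]
\item A ring homomorphism $A \to K$ carries into $S$ every subgroup of $A^\times$ that is $\ell$-divisible for some prime $\ell$. In particular, every homomorphism $A_0 \to K$ lands in $S$.
\item A homomorphism over $K$ between $p$-divisible groups over $S$ extends uniquely over $S$.
\item If $H$ is a $p$-divisible group of dimension one over $S$, every finite subgroup of $H_K$ extends uniquely to a finite flat subgroup of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a discrete valuation vanishes on an $\ell$-divisible group, and $S$ is an intersection of discrete valuation rings of $K$. The ring $A_0$ is generated by the group of Teichm\"uller representatives, which is $p$-divisible, and by $1 + I_h$, which is $\ell$-divisible for $\ell \ne p$.

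Part (b) is de Jong's theorem when $S$ is a discrete valuation ring \cite[Corollary 1.2]{deJong}. The general case follows by intersecting over the primes of height one.

For (c), the finite flat subgroups of $H[p^a]$ of a given order are parametrized by a closed subscheme of a Grassmannian. Over an algebraically closed field such a subgroup is the product of a Frobenius kernel and an \'etale subgroup, so there are finitely many. The parameter scheme is therefore finite over $S$, and its $K$-points extend by normality.
\end{proof}

\begin{proposition}\label{prop:Flag}
Let $H$ be a $p$-divisible group of type $h_*$ on the flag of a normal staging. For each $i \le n$, all of the maps
\[X_i(K_n) \to X_0(K_n) \leftarrow X_0(S_n) \to X_0(K_{n-1}) \leftarrow \cdots \to X_0(K_0)\]
are bijective, and $X_0(K_0) = \D(K_0, H)$.
\end{proposition}
\begin{proof}
Every map $X_i(S_j) \to X_i(K_{j-1})$ is bijective by Proposition~\ref{prop:Universal}(a). Every map $X_0(S_j) \to X_0(K_j)$ is bijective by Lemma~\ref{lem:Extend}(a,b).

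Since $K_j$ is reduced, the height condition forces any $(f, \phi) \in X_0(K_j)$ to kill $I_{h_j}$ and invert $u_{h_j}$. For $j = 0$, this says that $X_0(K_0) = \D(K_0, H)$. For $j = i \ge 1$, it says that $X_i(K_i) = X_{i-1}(K_i)$, because $A_i/I_{h_i} = (A_{i-1}/I_{h_i})[u_{h_i}^{-1}]$.

It remains to show that $X_i(S_j) \to X_i(K_j)$ is bijective for $j > i$. The last equality then travels along the flag to give $X_i(K_n) = X_{i-1}(K_n)$. Injectivity is clear, and we prove surjectivity by induction on $i$. Given $(f, \phi) \in X_i(K_j)$, we already know that $f(A_{i-1}) \subset S_j$ and that $\phi$ is defined over $S_j$. Under the corresponding points of $X_0$, the element $u_{h_i}$ is invertible in $K_i$. It is therefore invertible in $S_{i+1}$ by completeness, hence in $K_{i+1}$, and so on up to $S_j$. Finally, $A_i$ is generated by the image of $A_{i-1}[u_{h_i}^{-1}]$ and the group $1 + I_{h_i}A_i$, which is $\ell$-divisible for $\ell \ne p$. So $f(A_i) \subset S_j$ by Lemma~\ref{lem:Extend}(a).
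\end{proof}

\begin{theorem}\label{thm:Unstaged}
Let $R_*$ be a normal staging, and let $\Phi$ be a formal group over $R_0$ of exact height $h_j$ over each $R_j/\p_j$. Put $H = \Phi[p^\infty]$. Then there is a natural bijection
\[X_n(R_n, H) \cong \D(R_0/\p_0, \Phi).\]
Every $(f, \phi) \in X_n(R_n, H)$ is induced by a unique map of towers $f_* \colon A_* \to R_*$ equipped with an isomorphism $f_0^*G \cong H$. This map satisfies $f_j(I_{h_j}) \subset \p_j$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:Universal}(a) gives $X_i(R_j) = X_i(K_j)$. Applying Proposition~\ref{prop:Flag} to each truncation of the staging, we find for $i \le j$ that the maps
\[X_i(R_j) \to X_0(R_j) \leftarrow X_0(R_0) \to \D(R_0/\p_0, \Phi)\]
are bijective. So $(f, \phi)$ determines one point of each $X_j(R_j)$. The points of $X_{j-1}(R_{j-1})$ and $X_j(R_j)$ agree in $X_0(R_j)$, hence in $X_{j-1}(R_j)$, so they form a map of towers. The last assertion follows from the height condition.
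\end{proof}

\section{A coherent Lubin--Tate theorem}

An $E_\infty$ map visibly preserves the formal group, whereas Theorem~\ref{thm:Unstaged} requires the whole $p$-divisible group. The next result closes this gap.

\begin{theorem}\label{thm:Terminal}
Let $\bH \in \bExt_{LE}(N)$ be any oriented $p$-divisible group over $LE$. There is a unique map of local systems $\lambda \colon N \to T$ with $\bH \simeq \lambda^*\bG$ as extensions. Moreover, there is a unique homomorphism $H \to G$ over $A_n$ restricting to the identity of $Q$.
\end{theorem}
\begin{proof}
Write $B = LE$. The ring $\ol B$ is a regular domain with $p$-basis $u_t, \ldots, u_{h-1}$. Let $K$ be its fraction field.

\emph{Step 1: the map $\lambda$.} Let $C$ be a $t$-flat $B$-algebra. Base change of $\bG$ and of $\bH$ defines two maps $\Map(B, C) \to \BTor(C)$. The first has discrete fibers by Proposition~\ref{prop:Universal}(b), so it is an isomorphism on $\pi_2$. Using \ref{F:Ext} and \ref{F:EM} to compute $\pi_2 \BTor(C)$, we obtain natural homomorphisms
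\[H^0(\ol C, T^\vee) \xleftarrow{\cong} \pi_2 \Map(B, C) \to H^0(\ol C, N^\vee).\]
Take $C$ to be the lift of the universal cover of $\ol B$. The composite is then equivariant for the fundamental group, so it is dual to a map $\lambda \colon N \to T$. If $\bH \simeq \mu^*\bG$, this construction returns $\mu$, which proves uniqueness. We must show that $\xi = \bH - \lambda^*\bG$ splits.

\emph{Step 2: $\xi$ splits over a formal disk.} By Lemma~\ref{lem:Flat}(c), choose $x \colon B \to F$, where $F$ is a height $t$ Morava $E$-theory with algebraically closed residue field $\kappa \supset K$. Choose it to factor through the universal cover and the splitting algebras of $\bG$ and $\bH$.

Let $M$ be a finite free $\Z_p$-module. There are no nonzero classical homomorphisms $M/p^\infty \to Q$ over $F^0$. So Proposition~\ref{prop:Gerbe} shows that the identity component of $\bExt_F(M)$ is a $K(M^\vee, 2)$.

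Put $Y = (\CP^\infty)^d$, so that $\ol{F^Y} = \kappa\powser{y_1, \ldots, y_d}$. An extension $\eta \in \bExt_{F^Y}(M)$ that splits at the basepoint gives, by evaluation, a map $Y \to K(M^\vee, 2)$. This is a class
\[c(\eta) \in H^2(Y; M^\vee) = \Hom(M, H^2(Y; \Z_p)),\]
additive in $\eta$ and natural in $M$. By \ref{F:Split}, the space of splittings of $\eta$ is the limit over $Y$ of the spaces of splittings of its evaluations. Thus $\eta$ splits if $c(\eta) = 0$. The same discussion applies to $Z = (\cB\Z/p)^d$ in place of $Y$.

By Theorem~\ref{thm:Shadow}, the component of $x$ in $\Map(B, F)$ is a $K(T_x^\vee, 2)$. A basis of $T_x^\vee$ gives a pointed map from $Y$ to this component, and so a lift $\hat x \colon B \to F^Y$ of $x$. By construction,
\[c(\hat x^*\bG) \colon T_x \to H^2(Y; \Z_p)\]
is an isomorphism, and $c(\hat x^*\bH) = c(\hat x^*\bG) \circ \lambda$. Hence $\hat x^*\xi$ splits.

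\emph{Step 3: the disk is separable over $K$.} The tautological $p$-torsion points $y_1, \ldots, y_d$ define a map $\Z^d \to \bQ$ over $F^Z$. Let $\eta$ be the pushout of $\Z^d \to \Z[1/p]^d \to (\Q_p/\Z_p)^d$ along this map. It splits at the basepoint. Since $H^2(Y; \Z_p) \to H^2(Z; \Z_p)$ is surjective, $c(\eta)$ is the restriction of $c(\hat x^*\bG) \circ \mu$ for some $\mu \colon \Z_p^d \to T_x$. So $\eta \simeq \mu^*\hat x^*\bG$ over $F^Z$.

Let $v \colon \kappa\powser{y_1, \ldots, y_d} \to \kappa[\delta]/\delta^2$ be a tangent vector. It factors through $\ol{F^Z} = \kappa[y_1, \ldots, y_d]/(y_i^{p^t})$. Suppose that the derivation of $\ol B$ defined by $v\hat x$ vanishes. Then $v^*\hat x^*G$ is pulled back from $\kappa$, so it splits, and therefore so does $v^*\eta$. This means that the points $v(y_i)$ are infinitely $p$-divisible in $Q(\kappa[\delta]/\delta^2)$. That group is killed by $p$, so $v = 0$.

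It follows that the $d \times d$ matrix $(\partial \hat x(u_i)/\partial y_j)$, with $t \le i < h$, is invertible. Let $K'$ be the fraction field of $\kappa\powser{y_1, \ldots, y_d}$. If $a \in K$ becomes a $p$th power in $K'$, the chain rule gives $da = 0$, so $a \in K^p$. Thus $K'$ contains no nontrivial purely inseparable extension of $K$.

\emph{Step 4: $\xi$ splits over $B$.} Over $\ol B$, the splittings of the $p^r$-torsion of $\xi$ form a torsor under a finite infinitesimal group scheme. Its generic fiber has a single point. The residue field of that point is purely inseparable over $K$ and embeds in $K'$ by Step 2, so it equals $K$ by Step 3. By normality, the torsor has a unique section over $\ol B$. These sections assemble to a splitting of $\xi$ over $\ol B$.

By \ref{F:Rigid}, whether this splitting lifts to $B^0/I_t^m$ can be tested after the injective base change to $F^0/I_t^m$. There it does lift, because $x^*\xi$ splits and the splitting over $\kappa$ is unique. The lifts are unique, so they assemble to a splitting over $B^0$. Proposition~\ref{prop:Gerbe} now splits $\xi$ over $B$.

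For the last assertion, the equivalence $\bH \simeq \lambda^*\bG$ supplies a homomorphism $H \to G$. Any such homomorphism, with \'etale part $\mu$, identifies $H$ with $\mu^*G$. Then $\bH \simeq \mu^*\bG$ by Proposition~\ref{prop:Gerbe}, so $\mu = \lambda$. Two such homomorphisms thus differ by a map $N/p^\infty \to Q$, which is zero.
\end{proof}

The connected part $G_j$ of $G$ over $A_j$ has height $h_j$, and $G/G_j$ is \'etale. Over $A_n$, the Tate modules $T_j$ of the groups $G_j/G_n$ filter $T$ with ranks $h_j - t$. So the monodromy of $T$ lies in $P$, and each $\Lambda \in \Lat$ determines a sub-local system of $T$, which we also call $\Lambda$.

\begin{theorem}\label{thm:Main}
There are endomorphisms $\Psi_\Lambda$ of $LE$, indexed by $\Lambda \in \Lat$ and with $\Psi_{\Z_p^d} = \id$, having the following property. Let $R$ be an $h$-flat ring. Suppose either that $R$ is a Morava $E$-theory, or that $k$ is algebraic over $\F_p$ and $\ol R$ is a normal domain. Then the map
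\[\D(R) \times \Lat \to \pi_0 \Map(LE, LR), \qquad (g, \Lambda) \mapsto Lg \circ \Psi_\Lambda\]
is bijective. The component of any $f$ is aspherical, and its fundamental group $H^1(\ol{LR}, f^*T^\vee)$ is nonzero.
\end{theorem}
\begin{proof}
We need one more fact, proven below as Lemma~\ref{lem:Monodromy}: the monodromy group of $T$ is all of $P$. In particular, $\Lat$ indexes all the sub-local systems of finite index.

First let $R = E'$ be the Morava $E$-theory of $(k', \Gamma')$. We mark the objects attached to it with primes, and we write $K_j$ and $S_j$ for the terms of its flag.

\emph{Step 1: reduction to algebra.} Consider pairs $(f, \phi)$, where $f \colon A_n \to A'_n$ is a ring homomorphism and $\phi \colon f^*G \to G'$ is a homomorphism inducing an isomorphism of formal groups. Theorem~\ref{thm:Terminal} for $E'$ attaches such a pair to every map $LE \to LE'$. The pair determines the shadow, so it determines the homotopy class by Theorem~\ref{thm:Shadow}. Conversely, any pair induces a map $\lambda \colon f^*T \to T'$ and an isomorphism $f^*G \cong \lambda^*G'$. The oriented group $\lambda^*\bG'$ lifts this, so Proposition~\ref{prop:Universal}(b) realizes the pair. Hence $\pi_0 \Map(LE, LE')$ is the set of pairs.

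\emph{Step 2: $\lambda$ is injective.} Reduce $(f|_{A_0}, \phi)$ to $K_n$. By Lemma~\ref{lem:Extend}(a,b) it extends over $S_n$. Reduce it to $K_{n-1}$, and continue down the flag. By \ref{F:Rigid}, $\phi$ stays nonzero at every step. Over $K_0 = k'$ we obtain a nonzero map from a $p$-divisible group of height $h$ to $\Gamma'[p^\infty]$. The target is simple of height $h$, so this map is an isogeny.

The kernel of $\phi$ on $p^r$-torsion is a finite scheme, and its rank can only grow under specialization. So its rank at the generic point of $K_n$ is bounded independently of $r$. Therefore $\lambda$ is injective, and its image is some $\Lambda \in \Lat$.

\emph{Step 3: the pairs with image $\Lambda$.} Let $G'_\Lambda$ be the pullback of the extension $G'$ along $\Lambda \to T'$. The pairs with image $\Lambda$ form the set $X_n(A'_n, G'_\Lambda) = X_n(K_n, G'_\Lambda)$.

Take the least $a$ with $p^aT' \subset \Lambda$. Multiplication by $p^a$ factors through isogenies $G' \to G'_\Lambda \to G'$, the second of degree $p^e = [T' : \Lambda]$. By Lemma~\ref{lem:Extend}(c), the kernel of the first extends down the flag. So $G'_\Lambda \to G'$ extends to an isogeny of groups of type $h_*$ on the flag. Let $\Gamma'_\Lambda \to \Gamma'$ be the resulting isogeny of formal groups over $k'$. It has degree $p^e$, so it factors uniquely as the $e$-fold Frobenius followed by an isomorphism. Proposition~\ref{prop:Flag} and base change along the automorphism $\Fr^e$ of $k'$ now give bijections
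\[X_n(K_n, G'_\Lambda) \cong \D(k', \Gamma'_\Lambda) \cong \D(k', (\Gamma'_\Lambda)^{(p^e)}) \cong \D(E').\]

We have found a bijection $\pi_0 \Map(LE, LE') \cong \D(E') \times \Lat$, and each step is natural for maps of height $h$ Morava $E$-theories. For $E' = E$, define $\Psi_\Lambda$ to be the class corresponding to $(\id, \Lambda)$. By naturality, $(g, \Lambda)$ corresponds to $Lg \circ \Psi_\Lambda$.

\emph{Step 4: general $R$.} Let $R \to \widetilde R$ lift the universal cover of the normal domain $\ol R$, and let $\Pi$ be its Galois group. The reduction of $\widetilde R$ is again a domain, so Lemma~\ref{lem:Flat}(c) gives a map $\widetilde R \to E'$ that is injective modulo $I_h$. By Lemma~\ref{lem:Flat}(b) and Theorem~\ref{thm:Shadow}, the maps
\[\pi_0 \Map(LE, LR) \to \pi_0 \Map(LE, L\widetilde R) \to \pi_0 \Map(LE, LE')\]
are injective.

The isomorphisms between two formal groups of exact height $h$ form a limit of finite \'etale schemes. Since $k$ is algebraic, $\D$ is likewise represented by a limit of finite \'etale $\ol R$-schemes. Hence $\D(\widetilde R) = \D(E')$ and $\D(\widetilde R)^\Pi = \D(R)$. The first equality proves the bijection for $\widetilde R$. The second shows that the composite
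\[\D(R) \times \Lat \to \pi_0 \Map(LE, LR) \hookrightarrow \pi_0 \Map(LE, L\widetilde R)^\Pi\]
is bijective, which proves it for $R$.

\emph{Step 5: higher homotopy.} We apply Theorem~\ref{thm:Shadow}. The ring $\ol{LR}$ is a subring of the domain $\ol{LE'}$, over which $f^*T$ becomes $\Lambda$. Since $P$ contains the scalars, $\Lambda^\vee$ has no nonzero invariants. So $\pi_2 = H^0(\ol{LR}, f^*T^\vee)$ vanishes.

By Lemma~\ref{lem:Cohomology}, $\pi_1$ surjects onto the cokernel of $\Fr - 1$ on the module $V$ of sections of $(f^*T^\vee/p) \otimes \mathcal O$ over $\ol{LR}$. Extend the $u_t$-adic valuation of $\ol{LE'}$ to a finite field extension trivializing $f^*T^\vee/p$. For $v \in V$, let $w(v)$ be the least valuation of a coordinate of $v$. Since $u_t$ is invertible, $w$ takes negative values. Also, $w(\Fr v - v)$ equals $p\,w(v)$ if $w(v) < 0$, and it is nonnegative otherwise. So an element attaining the largest negative value of $w$ is not in the image of $\Fr - 1$.
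\end{proof}

\begin{lemma}\label{lem:Monodromy}
The monodromy group of $T$ over $A_n/I_t$ is $P$.
\end{lemma}
\begin{proof}
Fix $r \ge 1$. Let $D_0$ be the finite flat $A_0$-algebra classifying Drinfeld level structures $\eta \colon (\Z/p^r)^h \to G$. It is a regular local ring, and the coordinates $x_i$ of the points $\eta(e_i)$ form a regular system of parameters \cite[Proposition 4.3]{Drinfeld}, \cite{StricklandSub}. Over a geometric point, a level structure is a surjection onto the group of points of $G[p^r]$.

Inductively, let $D_j$ be the direct factor of $D_{j-1} \otimes_{A_{j-1}} A_j$ on which $\eta(e_1), \ldots, \eta(e_{h_j})$ lie in $G_j$. This condition is open and closed because $G/G_j$ is \'etale. The factor is nonzero, since suitable level structures exist at any geometric point of $A_j/I_{h_j}$.

Put $J_j = (x_1, \ldots, x_{h_j})$. Where $J_j$ vanishes, surjectivity of $\eta$ forces the connected height to be at least $h_j$, so $I_{h_j}$ vanishes. Where the connected height is exactly $h_j$, a geometric point lies in $G_j$ if and only if it is zero. So $V(J_j) \subset \Spec D_{j-1}[u_{h_j}^{-1}]$ is exactly the open and closed part of $V(I_{h_j})$ that we selected. Therefore
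\[D_j = D_{j-1}[u_{h_j}^{-1}]^\wedge_{J_j}.\]

By induction, $D_j/(x_1, \ldots, x_s)$ is a regular domain for every $s \le h_j$. Indeed, it is the completion of a regular ring along an ideal whose quotient $(D_{j-1}/J_j)[u_{h_j}^{-1}]$ is a domain, so it is regular and connected.

In particular, the finite $A_n/I_t$-algebra $D_n/J_n$ is a domain. So the Galois group acts transitively on its geometric generic fiber. That fiber is the set of bases of $T/p^r$ adapted to the filtration, which is a torsor for the image of $P$ in $\mathrm{GL}_d(\Z/p^r)$. The monodromy group is closed and $r$ was arbitrary, so it is $P$.
\end{proof}

\begin{corollary}\label{cor:Aut}
For Morava $E$-theories $E$ and $E'$ of height $h$, every equivalence $LE \to LE'$ is homotopic to $Lg$ for a unique equivalence $g \colon E \to E'$. In particular, $\pi_0 \Aut(LE) = \Aut(k, \Gamma)$.
\end{corollary}
\begin{proof}
By the uniqueness in Theorem~\ref{thm:Terminal}, the isogeny $\phi$ of a composite is the composite of the isogenies. So its degree $[\Z_p^d : \Lambda]$ is multiplicative. An equivalence and its inverse therefore have the forms $Lg$ and $Lg'$. The injectivity in Theorem~\ref{thm:Main} shows that $g$ is unique and that $g'$ is inverse to it.
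\end{proof}

\section{Final remarks}

\begin{remark}
Suppose that $p$ is odd, or that at most one of the gaps $h_{j-1} - h_j$ equals $1$. Then the $\Z_p$-span of $P$ contains every matrix unit preserving the filtration. The off-diagonal units come from elementary matrices. The diagonal units come from reflections if $p$ is odd, and from products $e_{ab}e_{ba}$ in a block of size at least two; a single remaining one is obtained by subtracting the others from the identity. So a stable lattice is obtained by scaling the block belonging to $T_{j-1}/T_j$ by $p^{b_j}$, with $b_1 \ge \cdots \ge b_n \ge 0$. This gives $\Lat \cong \N^n$.

The prime $2$ can behave differently. For the heights $3 > 2 > 1$, the lattice spanned by $(2,0)$ and $(1,2)$ is stable under the upper triangular subgroup of $\mathrm{GL}_2(\Z_2)$. It gives an endomorphism of $L_{K(1)}L_{K(2)}E_3$ with no counterpart at odd primes.
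\end{remark}

\begin{remark}
For $\Lambda = p\Z_p^d$, the group $G_\Lambda$ is $G/Q[p]$, which modulo $I_t$ is the Frobenius twist $G^{(p^t)}$. So for a suitable $g$, the map $Lg \circ \Psi_\Lambda$ lifts the endomorphism $a \mapsto a^{p^t}$ of $A_n/I_t$. For $L_{K(1)}E_2$, this is the analogue of the Frobenius operator on $p$-adic modular forms.
\end{remark}

\begin{remark}
The staged theorem of \cite{MGPS} needs no normality hypothesis, but some hypothesis is unavoidable once the stages are forgotten. For example, take $n = 1$ and the $h$-flat ring $R = E^{\cB\Z/p}$. The connected--\'etale sequence splits $LR$ as a product of two faithfully flat $LE$-algebras. Using different elements of $\Aut(k, \Gamma)$ on the two factors gives a map $LE \to LR$ that is not of the form $Lg \circ \Psi_\Lambda$.
\end{remark}

\begin{remark}
We have not treated the rational case $h_n = 0$, which \cite{MGPS} allows. Also, for an arbitrary $t$-flat target, Theorem~\ref{thm:Shadow} computes every component of $\Map(LE, B)$ but does not say which shadows occur. Compatibility with power operations is necessary, and we have not determined whether it is sufficient.
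\end{remark}

\end{document}
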